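\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\EFO}{EFO}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\MON}{MON}
\DeclareMathOperator{\BEP}{BEP}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}

\title{Prior-free Mechanisms Attain the Envy-free Revenue\\ up to a Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study revenue maximization for single-dimensional agents under an arbitrary downward-closed feasibility constraint. Devanur, Hartline, and Yan proposed the optimal envy-free revenue as a prior-free benchmark for such environments and approximated it within a constant factor. They left open whether it bounds the Bayesian optimal revenue beyond matroids.

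We show that envy-free, Bayesian optimal, and prior-free revenue agree up to a lower-order term, and we determine the order of that term. In every downward-closed permutation environment, a single incentive-compatible mechanism earns $B-O(\sqrt{v_{(2)}B})$ on every valuation profile, where $B$ is the envy-free benchmark and $v_{(2)}$ is the second-highest value. For i.i.d.\ values, regular or not, the expectation of $B$ is within $O(\sqrt{\MON\cdot\OPT})$ of the optimal revenue $\OPT$, where $\MON$ is the optimal revenue from one item. Both bounds are tight, and their constants do not depend on the environment, the number of agents, or the values.

Up to a logarithmic factor, the resulting Bayesian guarantee also holds for a fixed asymmetric set system, and it extends to several classes of agents. In particular, every downward-closed environment has a prior-independent constant approximation for i.i.d.\ regular values.
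\end{abstract}

\section{Introduction}

A seller who knows the distribution of her customers' values can run the optimal mechanism of \citet{Mye}. A seller who knows the values themselves, but may not make one customer envy another, can earn the optimal envy-free revenue. A seller who knows neither must use a prior-free mechanism. This paper shows that under any downward-closed feasibility constraint the three sellers earn the same revenue, up to a square-root term.

The comparison originates with \citet{DHY}. They take the envy-free revenue as a benchmark and approximate it within a constant factor in downward-closed permutation environments. Their theory leaves two gaps. First, the benchmark is useful because approximating it should imply approximating the Bayesian optimal mechanism. They prove this implication for matroids, show that the point-wise inequality behind their proof fails in general, and leave the downward-closed case open. Second, a constant factor must be lost on profiles where a few agents supply most of the revenue, but a worst-case ratio does not say what must be lost on other profiles.

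Our main result closes the second gap. We give a mechanism, with no parameters to tune, whose revenue on every profile is at least
\[
B-O\big(\sqrt{v_{(2)}\,B}\,\big),
\]
where $B$ is the envy-free benchmark and $v_{(2)}$ is the second-highest value (Theorem~\ref{t:main}). If the benchmark is $m$ times the revenue of the Vickrey auction, the relative loss is $O(1/\sqrt m)$. No mechanism does better even for a digital good. In this sense a general feasibility constraint costs nothing beyond a constant in the lower-order term.

We close the first gap with an error of the same form. For i.i.d.\ values, the expected benchmark and the Bayesian optimal revenue $\OPT$ differ by $O(\sqrt{\MON\cdot\OPT})$, where $\MON$ is the optimal revenue from a single item (Theorem~\ref{t:bayes}). Our mechanism is therefore asymptotically optimal, at the best possible rate, whenever one item is a small part of the market. We also prove a converse: no mechanism can guarantee noticeably more than the envy-free revenue of a profile on all profiles above it (Theorem~\ref{t:upper}). So, up to the square-root term, one mechanism is point-wise optimal among all mechanisms with monotone revenue.

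The usual approach sets aside an $\epsilon$ fraction of the agents for market research. It loses about $\epsilon+1/\sqrt{\epsilon m}$, which is at best $m^{-1/3}$. Pricing each agent from the bids of all the others has the right statistical error, but allocations computed separately for different agents need not be jointly feasible. We offer each agent an average of optimal menus over random halves of the other agents. Our key lemma says that these offers are jointly feasible after scaling by $1-O(1/\sqrt m)$, provided that one number, the total height of the menu, does not depend on the half. Revenue is concave in this number, so it can be chosen stably without a logarithmic loss.

In a permutation environment agents do not know their roles in the set system. We also treat a fixed set system with public roles, such as a single-minded combinatorial auction with known bundles, in which the agents fall into known classes with different unknown distributions. There we obtain $(1-\epsilon)\OPT$, less $\tilde O(1/\epsilon)$ times the single-item revenue of each class (Theorem~\ref{t:fixed}).

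We do not determine the best worst-case ratio. In particular, the conjecture of \citet{CGL15} that the digital-good ratio of $2.42$ is attainable with limited supply is not settled here. We have not optimized constants, we make no claims about running time, and our mechanisms are incentive compatible in expectation over their own coins.

\paragraph{Related Work.}
The approximation factor of \citet{DHY} for downward-closed permutation environments is $189$. Factors of $30.4$, $7.5$, and $6.51$ are due to \citet{HH}, \citet{DHH}, and \citet{CGL15}. For digital goods the optimal factor is about $2.42$ \citep{GHKSW,CGL14}. The closest mechanism to ours is that of \citet{HH}, which reaches consensus on an entire revenue curve. Its analysis can be tuned to make the relative loss vanish in large markets, but at a slower rate and with parameters that depend on the size of the market. To select our parameters we borrow their cross checking and the consensus estimates of \citet{GH}.

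Asymptotic optimality without a prior was studied by \citet{Seg} and \citet{BV}, and convergence rates for unlimited supply were given by \citet{BBHM}. \citet{JK} relate envy freedom and incentive compatibility in the limit. \citet{GHKSW} show for digital goods that monotone auctions cannot beat the best single price, and Theorem~\ref{t:upper} is in the same spirit.

\citet{HR} proposed the best Bayesian optimal mechanism in hindsight as a benchmark. \citet{KNP} show that no truthful mechanism can compete with it even for two exclusive markets, and they compete with a symmetrized version in that setting. For general downward-closed environments, \citet{DRY} give a prior-independent constant approximation under a monotone hazard rate. To our knowledge none has been published for regular distributions. The literature on sample complexity \citep{CR,DHP} gives the seller separate samples, whereas we use only the bids.

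Averaging an estimator over subsamples is the bagging of \citet{Bre}. The exponential mechanism is due to \citet{MT}, and \citet{NST} obtain exact incentive compatibility from it by other means. The bound on its loss for a concave score follows \citet{KV}. Section~\ref{s:fixed} uses the noisy binary trees of \citet{DNPR} and \citet{CSS}.

\paragraph{Overview.}
Section~\ref{s:model} gives the model. Section~\ref{s:ef} writes envy-free revenue and virtual surplus in a common form, and Section~\ref{s:bayes} uses this form to compare them. Section~\ref{s:bench} states the prior-free guarantee and its converses. Section~\ref{s:mech} constructs the mechanism. Section~\ref{s:fixed} treats fixed set systems.

\section{Single-dimensional Environments}\label{s:model}

There are $n\ge2$ agents. Agent $i$ has value $v_i\ge0$, and her utility for service with probability $x_i$ at expected payment $p_i$ is $v_ix_i-p_i$. The $k$th highest value is $v_{(k)}$, which is zero for $k>n$. The sets of agents that can be served together form a downward-closed set system $\X$.

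\begin{definition}[permutation environment]
The agents are assigned to the roles of $\X$ by a uniformly random permutation that they do not observe. The set of achievable vectors of service probabilities is denoted $P\subseteq[0,1]^n$.
\end{definition}

The set $P$ is compact, convex, and closed under permuting and decreasing coordinates. We assume that every singleton is feasible, so $P$ contains the unit vectors. (Otherwise divide $P$ by its largest coordinate, which rescales all revenues alike.) Until Section~\ref{s:fixed} we use only these properties of $P$. For nonnegative weights $\mathbf a$, let $W(\mathbf a)=\max_{\xx\in P}\sum_ia_ix_i$.

A mechanism is \emph{incentive compatible} (IC) if bidding truthfully maximizes each agent's expected utility for all bids of the others, and an agent with value zero pays zero. Equivalently, $x_i$ is non-decreasing in $v_i$ and $p_i=v_ix_i-\int_0^{v_i}x_i(z,\vv_{-i})\,dz$.

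All distributions have finite mean. For a distribution $F$ let $G(p)=\Prob[v\ge p]$, and let $\phi$ be the positive part of its ironed virtual value function. It is non-decreasing and $\phi(z)\le z$. We use two facts from \citet{Mye}.
\begin{enumerate}
\item[(M1)] If $v_i\sim F$ is independent of the other bids, every IC mechanism has $\E[p_i]\le\E[\phi(v_i)x_i]$. Equality holds for the mechanism that maximizes virtual surplus, breaks ties by a fixed rule, and serves no agent with virtual value zero.
\item[(M2)] For every cost $c\ge0$, $\E[(\phi(v)-c)^+]=\sup_p\,(p-c)^+G(p)$.
\end{enumerate}
For i.i.d.\ values the optimal revenue is thus $\OPT=\E[W(\phi(\vv))]$. By symmetry it is the same for the fixed system $\X$. The optimal revenue from a single item is $\MON=\E[\max_i\phi(v_i)]$, and $\E[v_{(2)}]\le\MON\le\OPT$. Following \citet{DHY}, $F$ is \emph{tail regular} if $\MON\le2\,\E[v_{(2)}]$. Regular distributions are tail regular \citep{BK}.

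Throughout, $K$ is a positive integer, $\delta=1/K$, and $O(\cdot)$ hides only universal constants.

\section{Envy-free Revenue and Profit Functions}\label{s:ef}

Call $\xx\in P$ \emph{sorted} if $x_1\ge\dots\ge x_n$, and set $x_{n+1}=0$. \citet[Section~3]{DHY} show that the optimal envy-free revenue is
\begin{equation}\label{e:efo}
\EFO(\vv)=\max_{\text{sorted }\xx\in P}\sum_k(x_k-x_{k+1})\,k\,v_{(k)},
\end{equation}
and that the maximum is unchanged when $k\,v_{(k)}$ is replaced by its least concave non-decreasing majorant. Their benchmark is $\EFO^{(2)}(\vv)=\EFO(\vv^{(2)})$, where $\vv^{(2)}$ is $\vv$ with the highest value lowered to $v_{(2)}$. It lies between $v_{(2)}$ and $n\,v_{(2)}$.

We separate the values from the environment by asking what a monopolist with marginal cost $c$ and no other constraint would earn.

\begin{definition}[profit functions]
For a profile $\vv$, a distribution $F$, and any nonnegative function $\Pi$, let
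\begin{gather*}
\Pi_\vv(c)=\sup_p\,(p-c)^+\,|\{i:v_i\ge p\}|,\qquad \Pi_F(c)=n\sup_p\,(p-c)^+G(p),\\
V(\Pi)=\max_{\text{sorted }\xx\in P}\sum_k(x_k-x_{k+1})\inf_{c\ge0}\big(kc+\Pi(c)\big).
\end{gather*}
\end{definition}

\begin{lemma}\label{l:V}
\begin{enumerate}
\item[(a)] $\EFO(\vv)=V(\Pi_\vv)$, and $W(\mathbf a)=V(\Pi)$ for $\Pi(c)=\sum_i(a_i-c)^+$.
\item[(b)] If $\Pi\le\alpha\Pi'+\beta$ with $\alpha\ge1$ and $\beta\ge0$, then $V(\Pi)\le\alpha V(\Pi')+\beta$.
\item[(c)] $\EFO$ is monotone. Lowering the values of some agents decreases it by at most the sum of their original values.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Pi_\vv$, the infimum over $c$ is the least concave non-decreasing majorant of $k\,v_{(k)}$. For $\sum_i(a_i-c)^+$, it is the sum of the $k$ largest weights. This gives (a). Part (b) holds because the coefficients $x_k-x_{k+1}$ are nonnegative and sum to at most one. Part (c) holds for $\Pi_\vv$ and passes to $\EFO$ by (b).
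\end{proof}

All of our sampling errors are controlled by the following standard estimate, proved in Appendix~\ref{a:dev}.

\begin{lemma}\label{l:dev}
There is a constant $C_0$ with the following property. Let $Z$ be either of these processes:
\begin{enumerate}
\item[(i)] $Z(s)=m_s-s$ for $s=0,1,\dots$, where $m_s$ is the number of tails before the $s$th head in a sequence of fair coin flips and $m_0=0$;
\item[(ii)] $Z(t)=|\{i:q_i\le t/n\}|-t$ for $t\in[0,n]$, where $q_1,\dots,q_n$ are independent and uniform on $[0,1]$.
\end{enumerate}
Then $D=\sup_t(|Z(t)|-\delta t)$ is nonnegative and $\E[D]\le C_0K$.
\end{lemma}

We generate i.i.d.\ values by applying a non-increasing function to the quantiles $q_i$ of (ii). Integrating over level sets then gives, simultaneously for all non-decreasing $g$ with range in $[0,H]$,
\begin{equation}\label{e:unif}
\Big|\sum_ig(v_i)-n\,\E[g(v)]\Big|\le\delta n\,\E[g(v)]+HD.
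\end{equation}

\section{Bayesian Revenue versus Envy-free Revenue}\label{s:bayes}

Outside matroids, envy-free revenue does not dominate the revenue of virtual surplus maximizers point-wise \citep[Section~4]{DHY}. In expectation, however, it nearly equals the optimal revenue.

\begin{theorem}\label{t:bayes}
In any downward-closed permutation environment with i.i.d.\ values,
\[
\big|\E[\EFO^{(2)}(\vv)]-\OPT\big|=O\big(\sqrt{\MON\cdot\OPT}\,\big).
\]
\end{theorem}

We compare both quantities with the deterministic number $V(\Pi_F)$. The first lemma controls the tail of the distribution and the second controls the virtual surplus.

\begin{lemma}\label{l:tail}
For $H=2\MON$ we have $\Pi_F(H)\le H$, and $n\,p\,G(p)\le H\max\{1,nG(p)\}$ for all $p$.
\end{lemma}

\begin{proof}
By (M2), $\Pi_F(c)=\int_c^\infty n\Prob[\phi(v)>t]\,dt$. Hence the minimizer $c_0$ of $c+\Pi_F(c)$ satisfies
\[
c_0+\Pi_F(c_0)=\int_0^\infty\min\{1,n\Prob[\phi(v)>t]\}\,dt\le2\int_0^\infty\Prob[\max\nolimits_i\phi(v_i)>t]\,dt=H.
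\]
So $c_0\le H$ and $\Pi_F(H)\le\Pi_F(c_0)\le H$. Also $n\,p\,G(p)\le nG(p)\,c_0+\Pi_F(c_0)$, which gives the second claim.
\end{proof}

\begin{lemma}\label{l:surplus}
For every $H\ge0$, $W(\phi(\vv))\le(1+\delta)V(\Pi_F)+HD+\sum_i(\phi(v_i)-H)^+$.
\end{lemma}

\begin{proof}
Applying \eqref{e:unif} to $g=(\min\{\phi,H\}-c)^+$ and using (M2) gives, for all $c\ge0$,
\[
\sum_i(\phi(v_i)-c)^+\le(1+\delta)\Pi_F(c)+HD+\sum_i(\phi(v_i)-H)^+.
\]
Now apply Lemma~\ref{l:V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bayes}]
Let $X=\E[\EFO^{(2)}(\vv)]$, $H=2\MON$, and $K\ge2$. By the two lemmas,
\[
\OPT\le(1+\delta)V(\Pi_F)+(C_0K+1)H.
\]
We claim that $(1-\delta)\Pi_F\le\Pi_{\vv^{(2)}}+(D+1)H$. Consider a price $p$ in the definition of $\Pi_F$. If $p\le H$, then at least $(1-\delta)nG(p)-D-1$ entries of $\vv^{(2)}$ are at least $p$. If $p>H$, then Lemma~\ref{l:tail} forces $nG(p)\le1$ and hence $n\,p\,G(p)\le H$. This proves the claim.

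Lemma~\ref{l:V} now gives $(1-\delta)V(\Pi_F)\le X+(C_0K+1)H$. Therefore $(1-2\delta)\OPT\le X+O(K\MON)$. Taking $K=\lceil\sqrt{\OPT/\MON}\,\rceil+1$ gives one direction.

For the other direction we use the mechanism of Theorem~\ref{t:main}, whose proof does not rely on this section. Its expected revenue is at most $\OPT$. By the Cauchy--Schwarz inequality it is at least $X-O(\sqrt{\MON\cdot X})$. Since $\MON\le\OPT$, it follows that $X\le\OPT+O(\sqrt{\MON\cdot\OPT})$.
\end{proof}

For tail-regular distributions $\MON\le2X$, so $\OPT=O(X)$. This is the justification of the benchmark that \citet{DHY} left open.

\begin{corollary}
In any downward-closed permutation environment, a $\beta$-approximation to $\EFO^{(2)}$ is an $O(\beta)$-approximation to the Bayesian optimal mechanism for every tail-regular distribution.
\end{corollary}

\section{Prior-free Mechanisms and the Benchmark}\label{s:bench}

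Our main theorem is proved in Section~\ref{s:mech}.

\begin{theorem}\label{t:main}
There is a universal constant $C$ such that every downward-closed permutation environment has an IC mechanism whose expected revenue on every profile $\vv$ is at least
\[
\EFO^{(2)}(\vv)-C\sqrt{v_{(2)}\cdot\EFO^{(2)}(\vv)}.
\]
\end{theorem}

Mixing this mechanism with the Vickrey auction recovers a constant approximation. Combining it with Theorem~\ref{t:bayes} and the Cauchy--Schwarz inequality gives a Bayesian guarantee.

\begin{corollary}\label{c:pi}
For i.i.d.\ values from any distribution, the same mechanism has expected revenue at least $\OPT-O(\sqrt{\MON\cdot\OPT})$.
\end{corollary}

The square roots are necessary. The standard two-value examples showing this are in Appendix~\ref{a:tight}.

\begin{proposition}\label{p:tight}
The error terms in Theorem~\ref{t:bayes}, Theorem~\ref{t:main}, and Corollary~\ref{c:pi} are optimal up to constant factors, even for a digital good with values in $\{1,2\}$.
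\end{proposition}

One might instead hope for a larger benchmark. Write $\vv'\succeq\vv$ if $v'_{(k)}\ge v_{(k)}$ for all $k$. The next theorem shows that no benchmark that is monotone in this order can be both attainable and noticeably larger.

\begin{theorem}\label{t:upper}
For every IC mechanism in a downward-closed permutation environment and every profile $\vv$, there is a profile $\vv'\succeq\vv$ on which its expected revenue is at most $\EFO(\vv)+O\big(\sqrt{v_{(1)}\cdot\EFO(\vv)}\,\big)$.
\end{theorem}

\begin{proof}
Let $K\ge2$, $A=2C_0K$, and $k(q)=\max\{1,\lceil(1-\delta)nq-A\rceil\}$. Draw $v'_i=v_{(k(q_i))}$ from independent uniform quantiles, and call this distribution $F$. Let $\mathcal U$ be the event $\vv'\succeq\vv$.

If $D\le A$, the $k$th smallest quantile $q$ satisfies $k\ge(1-\delta)nq-A$. Then $k(q)\le k$ for every $k$, and $\mathcal U$ holds. Markov's inequality gives $\Prob[\mathcal U]\ge\frac12$. If $k\ge1$ entries of $\vv$ are at least $p$, then $(1-\delta)nG(p)\le k+A$. Hence $(1-\delta)\Pi_F\le\Pi_\vv+Av_{(1)}$, and so $(1-\delta)V(\Pi_F)\le\EFO(\vv)+Av_{(1)}$.

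Modify the mechanism to reject everyone outside $\mathcal U$. The allocation remains monotone because $\mathcal U$ is upward closed, and the payment identity shows that payments on $\mathcal U$ do not decrease. By (M1), the expected revenue of the original mechanism conditioned on $\mathcal U$ is therefore at most $\E[W(\phi(\vv'))\mid\mathcal U]$. By Lemma~\ref{l:surplus} with $H=v_{(1)}$, this is at most
\[
(1+\delta)V(\Pi_F)+2C_0Kv_{(1)}\le(1+O(\delta))\EFO(\vv)+O(Kv_{(1)}).
\]
Take $K=\lceil\sqrt{\EFO(\vv)/v_{(1)}}\,\rceil+1$. (The case $v_{(1)}=0$ is trivial.)
\end{proof}

Since $\EFO(\vv)\le\EFO^{(2)}(\vv)+v_{(1)}$, the mechanism of Theorem~\ref{t:main} is, on every profile, within $O(\sqrt{v_{(1)}\EFO(\vv)})$ of every IC mechanism whose revenue is monotone in $\succeq$.

\section{Permutation Environments}\label{s:mech}

We first design a mechanism for values $\ww\in[0,H]^n$, given the bound $H>0$ and an accuracy parameter $K$. Section~\ref{s:params} removes both parameters. Fix the constant
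\[
L=1+\max\{17,\lceil2C_0\rceil+1\}.
\]
Order the agents by decreasing value, breaking ties by index. Let $\one^k$ be the vector with ones in its first $\min\{k,n\}$ coordinates and zeros elsewhere.

\begin{definition}[plan]
A \emph{plan} is a nonnegative vector $\bb=(b_0,\dots,b_n)$ with $\sum_sb_s\one^{2s+LK}\in P$. Its \emph{height} is $\sum_sb_s$.
\end{definition}

Moving weight from an index to a smaller one preserves both the property of being a plan and the height. The possible heights form an interval $[0,\bar y]$ with $0<\bar y\le1$.

\begin{definition}[menu]
Fix a height $y$ and a set $S$ of agents with values $\sigma_1\ge\sigma_2\ge\cdots$. Among plans of height $y$ with $b_s=0$ for $s>|S|$, choose by a fixed rule one that maximizes $\sum_{s\ge1}2s\,\sigma_sb_s$. The \emph{menu} of $S$ offers, for each $s\ge1$, service probability $b_s$ at price $\sigma_s$ per unit. An agent outside $S$ buys this offer if she precedes the $s$th member of $S$.

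Let $x_i^y$ and $p_i^y$ be agent $i$'s expected allocation and payment from the menu of a uniformly random subset of the other agents.
\end{definition}

Each agent faces a mixture of posted prices that do not depend on her bid, so $(x_i^y,p_i^y)$ is incentive compatible. To choose the height we use the score
\[
g_\ww(y)=\max\Big\{\sum\nolimits_{s\ge1}2s\,w_{(2s)}b_s:\ \bb\text{ is a plan of height }y\Big\}.
\]
Let $\nu_\ww$ be the distribution on $[0,\bar y]$ with density proportional to $\exp(\delta g_\ww(y)/H)$. Let $\ww^{-i}$ be $\ww$ with $w_i$ replaced by zero.

\begin{definition}[$\BEP$]
The \emph{bagged envy-free pricing} mechanism $\BEP_{K,H}$ gives agent $i$ the allocation and payment
\[
(x_i,p_i)=\frac{e^{-2\delta}}{1+L\delta}\int(x_i^y,p_i^y)\,d\nu_{\ww^{-i}}(y).
\]
\end{definition}

\begin{theorem}\label{t:bep}
$\BEP_{K,H}$ is IC and feasible, and no agent's expected payment exceeds $H$. Its revenue is at least $(1-O(1/K))\EFO(\ww)-O(KH)$.
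\end{theorem}

\begin{proof}
The distribution $\nu_{\ww^{-i}}$ does not depend on agent $i$'s bid, so the mechanism is IC. Prices are at most $H$ and heights are at most one, which bounds the payments.

By Lemma~\ref{l:height} below, the densities of $\nu_{\ww^{-i}}$ and $\nu_\ww$ are within a factor $e^{2\delta}$ of each other. Hence $\xx\le(1+L\delta)^{-1}\int\xx^y\,d\nu_\ww$ in every coordinate. The right side is in $P$ by Lemma~\ref{l:feas} and convexity, so $\xx\in P$.

For the same reason, the revenue is at least $\frac{e^{-4\delta}}{1+L\delta}\int\sum_ip_i^y\,d\nu_\ww$. Lemmas~\ref{l:rev} and~\ref{l:height} complete the bound.
\end{proof}

In the next two subsections, $S$ is a uniformly random subset of all the agents, $M$ is its complement, and $\bb$ is the plan chosen for $S$. Conditioned on $i\in M$, the set $S$ is a uniformly random subset of the others. So $(x_i^y,p_i^y)$ is twice the expectation of what $i$ buys from the menu of $S$, where members of $S$ buy nothing.

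Flip the agents' coins in order, and continue the sequence with fictitious flips. The number of members of $M$ who precede the $s$th member of $S$ is then $m_s=s+Z(s)$, with $Z$ and $D$ as in Lemma~\ref{l:dev}(i).

\subsection{Feasibility at a Fixed Height}

\begin{lemma}\label{l:feas}
For every height $y$, $\xx^y\in(1+L\delta)P$.
\end{lemma}

\begin{proof}
The vector $\mathbf z=\E[\sum_sb_s\one^{2s+LK}]$ is sorted and lies in $P$. We show that for every set $J$ of $j$ agents,
\begin{equation}\label{e:major}
\sum_{i\in J}x_i^y\le(1+L\delta)\,\E\Big[\sum_sb_s\min\{j,2s+LK\}\Big]=(1+L\delta)\sum_{k\le j}z_k.
\end{equation}
This says that $\xx^y/(1+L\delta)$ is weakly majorized by $\mathbf z$. Such a vector is dominated coordinate-wise by a convex combination of permutations of $\mathbf z$ \citep{MOA}, and so it lies in $P$.

Let $Y=2|J\cap M|-j$, so that $\E[Y]=0$ and $\E[Y^2]=j$. Offer $s$ is bought by at most $\min\{|J\cap M|,m_s\}$ members of $J$. Therefore
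\begin{equation}\label{e:start}
\sum_{i\in J}x_i^y\le\E\Big[\sum_{s\ge0}b_s\min\{j+Y,\ 2s+2Z(s)\}\Big].
\end{equation}
The plan $\bb$ is correlated with $Y$ and $Z$. But $\sum_sb_s=y$ is a constant, so any error term that does not depend on $s$ can be replaced by its expectation.

\emph{Case 1: $j\le K^2$.} Let $U=|Y|+2\max_{s\le j}|Z(s)|$. The increments of $Z$ have variance two, so Doob's inequality gives $\E[U^2]\le2j+8\cdot8j=66j$. For every $s$,
\[
\min\{j+Y,2s+2Z(s)\}=Y+\min\{j,2s+2Z(s)-Y\}\le\min\{j,2s+K\}+Y+(U-K)^+.
\]
For $s\le j$ this follows from the definition of $U$. For $s>j$ it follows because $\min\{j,2s+K\}=j$. Since $(U-K)^+\le U^2/(4K)$, the error $Y+(U-K)^+$ has expectation at most $17\delta j$.

\emph{Case 2: $j>K^2$.} For every $s$,
\[
\min\{j+Y,2s+2Z(s)\}\le(1+\delta)\min\{j,2s\}+(Y-\delta j)^++2D.
\]
The error has expectation at most $\E[Y^2]/(4\delta j)+2C_0K\le(2C_0+1)K$.

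In both cases the expected error is at most $(L-1)\min\{\delta j,K\}$. So \eqref{e:start} is at most
\[
\E\Big[\sum_sb_s\Big((1+\delta)\min\{j,2s+K\}+(L-1)\min\{\delta j,K\}\Big)\Big].
\]
The coefficient of $b_s$ is at most $(1+L\delta)j$. It is also at most $(1+\delta)(2s+LK)$. This proves \eqref{e:major}.
\end{proof}

\subsection{Revenue at a Fixed Height}

\begin{lemma}\label{l:rev}
For every height $y$, $\sum_ip_i^y\ge(1-\delta)^2g_\ww(y)-(3C_0K+1)H$.
\end{lemma}

\begin{proof}
Let $Q=\sum_{s\ge1}2s\,\sigma_sb_s$ be the value of the plan chosen for $S$. Since $m_s\ge(1-\delta)s-D$,
\[
\sum_ip_i^y=\E\Big[\sum_{s\ge1}2m_s\sigma_sb_s\Big]\ge\E[(1-\delta)Q-2DH].
\]
It remains to show that $Q\ge(1-\delta)g_\ww(y)-(D+1)H$.

Take a plan that attains $g_\ww(y)$. Weight at an index with $2s>n$ contributes nothing, and we move it to index zero. For $1\le s\le n/2$, let $a$ be the number of members of $S$ among the first $2s$ agents, and move the weight at $s$ to $s'=\min\{s,a\}$. If $s'\ge1$ then $\sigma_{s'}\ge w_{(2s)}$.

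If $a<s$, then the $(a+1)$st head comes after flip $2s$, which means $2(a+1)+Z(a+1)\ge2s+1$. As $Z(a+1)\le\delta s+D$, we have $2s'\ge(1-\delta)2s-D-1$. This also holds when $a\ge s$. The new plan is available to $S$, and its value is at least $(1-\delta)g_\ww(y)-(D+1)H$.
\end{proof}

\subsection{Choosing the Height}

\begin{lemma}\label{l:height}
The densities of $\nu_\ww$ and $\nu_{\ww^{-i}}$ are within a factor $e^{2\delta}$ of each other, and
\[
\int g_\ww\,d\nu_\ww\ge\EFO(\ww)-(LK+K+1)H.
\]
\end{lemma}

\begin{proof}
Replacing one value by zero cannot increase the score. It decreases the score by at most $2H$: shift the weight at each $s\ge1$ to $s-1$, and note that $w^{-i}_{(2s-2)}\ge w_{(2s)}$ for $s\ge2$. This gives the bound on the densities.

Next take an optimal $\xx$ in \eqref{e:efo}. For each $k\ge LK$ put weight $x_k-x_{k+1}$ on the index $s=\lfloor(k-LK)/2\rfloor$, and discard the smaller $k$. The result is a plan because $2s+LK\le k$. Each unit of weight loses at most $(LK+1)H$, so $\max_yg_\ww(y)\ge\EFO(\ww)-(LK+1)H$.

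Finally, $g=g_\ww$ is concave and continuous, because the plans form a compact convex set. Let $y^*$ maximize it and let $T=KH$. By concavity and integration by parts,
\[
\int_0^{\bar y}(g(y^*)-g(y))\,e^{g(y)/T}dy\le\int_0^{\bar y}(y^*-y)\,g'(y)\,e^{g(y)/T}dy\le T\int_0^{\bar y}e^{g(y)/T}dy,
\]
since both boundary terms are nonpositive. Hence $\int g\,d\nu_\ww\ge g(y^*)-KH$.
\end{proof}

\subsection{Removing the Parameters}\label{s:params}

For a benchmark of size $B$ we would like $K\approx\sqrt{B/v_{(2)}}$ and $H\approx v_{(2)}$. We estimate $B$ by consensus, and then increase $K$ until the cap $H\approx B/K^2$ begins to cut off many agents.

\begin{definition}[the prior-free mechanism]
Draw $\theta$ and $u_1,\dots,u_n$ independently and uniformly from $[0,1]$.
\begin{enumerate}
\item Compute $\EFO$ with the two highest bids replaced by zero. If the result is zero, serve nobody. Otherwise round it down to the nearest number $\hat B$ of the form $2^{j+\theta}$ with $j\in\mathbb Z$.
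\item Call $k\in\{1,2,4,\dots\}$ \emph{blocked} if at least three agents have both $u_i\le1/k$ and $v_i>\hat B/k^2$. Let $K$ be the smallest power of two that is blocked or is at least $n$. Let $H=4\hat B/K^2$.
\item Run $\BEP_{K,H}$ on the bids $\min\{v_i,H\}$.
\item Agent $i$ keeps her allocation and payment if Steps 1 and 2 would give the same pair $(K,H)$ for every bid of hers. Otherwise she gets and pays nothing.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Whether an agent passes Step 4 does not depend on her bid. If she passes, she faces a mixture of threshold offers that do not depend on her bid either. So the mechanism is IC. It is feasible by Theorem~\ref{t:bep} and downward closure.

Let $B=\EFO^{(2)}(\vv)$. The revenue bound is trivial if $v_{(2)}=0$, so let $m=B/v_{(2)}\le n$. We may assume $m\ge16$ by taking $C\ge4$.

\emph{Consensus.} If one agent changes her bid, the $k$th highest bid stays in $[v_{(k+1)},v_{(k-1)}]$ for each $k\ge3$. By Lemma~\ref{l:V}(c), the quantity rounded in Step 1 stays in $[B-3v_{(2)},B]$. With probability $1-O(1/m)$, no number $2^{j+\theta}$ lies in this interval. Fix such a $\theta$. Then $\hat B\in(B/2,B]$, and no single agent can change it. Let $K_0=\sqrt{\hat B/v_{(2)}}$, so that $\sqrt{m/2}<K_0\le\sqrt m<n$.

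For $k\le K_0$, only the highest agent and a deviating agent can exceed $\hat B/k^2$. So no such $k$ is blocked, even after one agent deviates. Consequently
\begin{equation}\label{e:KH}
K>K_0,\qquad H\le4v_{(2)},\qquad KH\le4\hat B/K_0.
\end{equation}
Moreover, an agent with $u_i>1/K_0$ cannot affect which numbers are blocked, and so she passes Step 4.

\emph{The cap.} Let $\Lambda$ be the sum of the entries of $\vv^{(2)}$ that exceed $H$. By Lemma~\ref{l:V}(c), capping $\vv^{(2)}$ at $H$ lowers its envy-free revenue by at most $\Lambda$.

For each such entry, let $k$ be the smallest power of two for which the entry exceeds $\hat B/k^2$. Then $K_0<k\le K/2$, so $k$ is not blocked, and the entry is at most $4\hat B/k^2$. Let $n_k=|\{i:v_i>\hat B/k^2\}|$. The number $N_k$ of these agents with $u_i\le1/k$ is binomial, and
\[
\Prob[N_k\le2]\le3\,\E\Big[\frac1{N_k+1}\Big]\le\frac{3k}{n_k+1}.
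\]
Summing over powers of two,
\[
\E[\Lambda]\le\sum_{k>K_0}n_k\cdot\frac{4\hat B}{k^2}\cdot\frac{3k}{n_k+1}\le\frac{24\hat B}{K_0}.
\]
With Theorem~\ref{t:bep}, monotonicity of $\EFO$, and \eqref{e:KH}, the expected revenue of Step 3 is at least $B-O(B/K_0)$.

\emph{Cross checking.} Let $\tau=(K,H)$, and let $p_i(\tau)$ be agent $i$'s expected payment in Step 3 under the parameters $\tau$. Let $\tau_i$ be the pair obtained when $i$ is not counted toward blocking. It is independent of $u_i$, and it equals $\tau$ when $u_i>1/K_0$. So the expected revenue after Step 4 is at least $(1-1/K_0)\sum_i\E[p_i(\tau_i)]$.

We have $\tau_i\ne\tau$ only if $K$ is blocked by exactly three agents and $i$ is one of them. Thus
\[
\sum_ip_i(\tau_i)\ge\sum_ip_i(\tau)-3H\ge\sum_ip_i(\tau)-12v_{(2)}.
\]
For the fixed $\theta$, the revenue is therefore at least $B-O(B/\sqrt m)$. The excluded values of $\theta$ cost $O(B/m)$, and $B/\sqrt m=\sqrt{v_{(2)}B}$.
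\end{proof}

\section{Fixed Set Systems}\label{s:fixed}

We now fix a downward-closed set system $\X$, with every singleton feasible, and make the roles public. The agents are divided into known classes. Their values are independent, and those in class $t$ share an unknown distribution $F_t$. Let $\MON_t$ be the optimal revenue from selling one item to class $t$.

\begin{theorem}\label{t:fixed}
For every $\epsilon\in(0,\frac12]$ there is a mechanism, depending only on $\X$, the classes, and $\epsilon$, that is IC and feasible for $\X$ and has expected revenue at least
\[
(1-\epsilon)\OPT-O\Big(\frac{\log^3(2/\epsilon)}{\epsilon}\Big)\sum_t\MON_t.
\]
\end{theorem}

With one class, take $\epsilon=\frac12$ and run the Vickrey auction instead with probability one half. For a tail-regular distribution the revenue is at least $\frac12(\frac12\OPT-O(\MON))^++\frac14\MON$, which is a constant fraction of $\OPT$.

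\begin{corollary}
Every downward-closed set system has an IC prior-independent mechanism that is an $O(1)$-approximation for all i.i.d.\ tail-regular, and in particular all regular, distributions.
\end{corollary}

The majorization argument of Lemma~\ref{l:feas} needs symmetry. Here we instead make the whole estimate of the distribution insensitive to each bid, which is the source of the logarithms. Let $K\ge2$ be a power of two, let $\ell=1+\log_2K$, and let $T=\lceil\log_2n\rceil+1$.

\begin{definition}[the mechanism for a fixed set system]
Steps 1--3 are done separately in each class.
\begin{enumerate}
\item Put each agent in a \emph{pilot} independently with probability $\delta$, and reject the pilot. Let $H$ be the second-highest pilot bid, or zero if there is none. Round each remaining bid down to a value $w_i$ on the grid $\{H(1+\delta)^{-j}:0\le j<KT\}$, or to zero if it is below the grid. If $H=0$, reject the class.
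\item Split the grid into blocks $r=0,\dots,T-1$ of $K$ consecutive points, from the top. Build a complete binary tree on each block. At each node, record the number of rounded bids at its leaves plus independent Laplace noise of scale $K\ell$.
\item In each block, estimate every prefix count, starting from the top, as a sum of at most $\ell$ nodes. Replace these estimates by the positive parts of their running maxima. Their differences define a measure $\mu$ on the grid. Let $\phi$ be the function in (M1) for the normalization of $\mu$, extended to other values by rounding down to its support. It is zero below the support, and zero everywhere if $\mu=0$.
\item Let $\omega$ be the list of all noisy counts and $\nu(\omega\mid\ww)$ its density. Run the virtual surplus maximizer $(\xx^\omega,\mathbf p^\omega)$ of (M1) for these functions $\phi$ on the rounded bids. Agent $i$ keeps her outcome with probability $e^{-\delta}\,\nu(\omega\mid\ww^{-i})/\nu(\omega\mid\ww)$. Otherwise she gets and pays nothing.
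\end{enumerate}
\end{definition}

Replacing $w_i$ by zero changes at most $\ell$ counts, each by one. So $\nu(\cdot\mid\ww)$ and $\nu(\cdot\mid\ww^{-i})$ are within a factor $e^\delta$ of each other, and Step 4 uses a valid probability. Agent $i$'s expected outcome is $e^{-\delta}$ times her outcome under $(\xx^\omega,\mathbf p^\omega)$ with $\omega\sim\nu(\cdot\mid\ww^{-i})$. This is a mixture of IC rules with weights that do not depend on her bid, so the mechanism is IC. The served set is feasible by downward closure.

Condition on the pilot and its values. Let $H_t$ be the cap of class $t$, and let $\OPT'$ be the optimal revenue from the remaining agents when their values are rounded. Theorem~\ref{t:fixed} follows from the next two lemmas with $K=\Theta(1/\epsilon)$.

\begin{lemma}
Conditioned on the pilot, the revenue is at least $(1-O(\delta))\OPT'-O(K\ell^3)\sum_tH_t$.
\end{lemma}

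\begin{proof}
Fix an agent $i$ whose class has cap $H>0$ and $n'$ agents outside the pilot. Draw $\omega\sim\nu(\cdot\mid\ww^{-i})$. Let $e_r$ be the largest error of a prefix estimate in block $r$. The true prefix counts are nonnegative and non-decreasing, so the correction in Step 3 does not increase $e_r$. Each estimate uses at most $\ell$ of fewer than $2K$ Laplace variables, so $\E[e_r]=O(K\ell^3)$.

Call $g$ \emph{admissible} if it is non-decreasing and $0\le g(z)\le z$. On block $r$ such a function is at most $2^{-r}H$, because $(1+\delta)^K\ge2$. Sum by parts in each block and then apply \eqref{e:unif} to the $n'$ agents. This gives, for all admissible $g$ at once,
\begin{equation}\label{e:close}
\Big|\frac1{n'}\int g\,d\mu-\E[g(w_i)]\Big|\le\delta\,\E[g(w_i)]+\frac H{n'}\Big(1+D+\sum_r2^{-r}e_r\Big).
\end{equation}

For functions $f_i(\ww,\omega)$, let $[f]=\sum_i\E[f_i]$, where the $i$th term uses $\omega\sim\nu(\cdot\mid\ww^{-i})$. In that term $w_i$ is independent of $\omega$ and the other bids. Let $[f]_\mu$ be the same sum with $w_i$ instead integrated against the measure $\mu/n'$ of her class. If each $f_i$ is admissible as a function of $w_i$, then \eqref{e:close} gives
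\begin{equation}\label{e:swap}
\big|[f]_\mu-[f]\big|\le\delta[f]+O(K\ell^3)\sum_tH_t.
\end{equation}

Let $(\xx^*,\mathbf p^*)$ attain $\OPT'$. The payments $p_i^\omega$ and $p_i^*$ are admissible, as are the virtual surpluses $\phi(w_i)x_i^\omega$ and $\phi(w_i)x_i^*$. Writing $\approx$ for an application of \eqref{e:swap},
\[
[p^\omega]\approx[p^\omega]_\mu=[\phi x^\omega]_\mu\approx[\phi x^\omega]\ge e^{-2\delta}[\phi x^*],\qquad
[\phi x^*]\approx[\phi x^*]_\mu\ge[p^*]_\mu\approx[p^*]=\OPT'.
\]
The equality in the first chain and the inequality in the second are (M1) for $\mu$. For the inequality in the first chain, change the law of $\omega$ in every term to $\nu(\cdot\mid\ww)$, use the fact that $\xx^\omega$ maximizes virtual surplus, and change the laws back. Each change costs a factor $e^{-\delta}$. The mechanism's revenue is $e^{-\delta}[p^\omega]$, which proves the lemma.
\end{proof}

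\begin{lemma}
Over the choice of the pilot and its values, $\E[H_t]\le\MON_t$ and
\[
\E[\OPT']\ge(1-2\delta)\OPT-O(K)\sum_t\MON_t.
\]
\end{lemma}

\begin{proof}
The cap is at most the second-highest value in the class, which gives the first claim.

Removing the pilot keeps a $1-\delta$ fraction of the optimal virtual surplus in expectation. Take the optimal threshold mechanism for the remaining agents and their true distributions. To run it on rounded values, redraw each value from its true distribution conditioned on its rounding. The resulting allocation is feasible and monotone. An agent whose threshold was $p$ is served with the same probability as before. If $p$ lies between the bottom of the grid and $H_t$, she pays at least $p/(1+\delta)$ per unit.

The bottom of the grid is at most $H_t/n$, so lower thresholds cost at most $H_t$ over the class. Higher thresholds cost at most $n_t\sup_{p>H_t}p\,G_t(p)$, where $n_t$ is the size of the class. Let $q$ be the quantile of the second-highest pilot agent in the class, or one if there is none. Then $G_t(p)\le q$ for $p>H_t$, so Lemma~\ref{l:tail} bounds this cost by $2\MON_t(1+n_tq)$.

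The rank of that agent in the class, taken to be $n_t+1$ if she does not exist, has expectation at most $2K$. It is independent of the sorted quantiles, and the quantile of rank $k$ has mean $k/(n_t+1)$. Hence $\E[n_tq]\le2K$.
\end{proof}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{l:dev}}\label{a:dev}

We have $D\ge0$ because $Z(0)=0$. Both processes satisfy $\E[\sup_{t\le T}Z(t)^4]=O(T^2)$ for $T\ge1$, for the following reasons.

In case (i), $Z$ has i.i.d.\ centered geometric increments, and the bound is Doob's $L^4$ inequality. In case (ii) with $T\le n/2$, apply the same inequality to the martingale $Z(t)/(1-t/n)$. The fourth central moment of a binomial variable with mean $T$ is at most $T+3T^2$. In case (ii) with $T>n/2$, use the Dvoretzky--Kiefer--Wolfowitz inequality $\Prob[\sup_t|Z(t)|>x]\le2e^{-2x^2/n}$.

The range $t\le K^2$ therefore contributes $O(K)$ to $\E[D]$. For $T=2^jK^2$ with $j\ge0$, the inequality $(x-y)^+\le x^4/y^3$ for $y>0$ shows that the range $(T,2T]$ contributes $O(T^2/(\delta T)^3)=O(2^{-j}K)$. Summing over $j$ completes the proof. \qed

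\subsection{Proof of Proposition~\ref{p:tight}}\label{a:tight}

Consider a digital good with i.i.d.\ values in $\{1,2\}$. Then $v_{(2)}$ and $\MON$ are at most two, while $\EFO^{(2)}$ and $\OPT$ lie in $[n,2n]$. So all three error terms have order $\sqrt n$.

Let the two values be equally likely, and let $N$ be the number of agents with value two. Then $\OPT=n$ and $\EFO^{(2)}(\vv)=\max\{n,2N\}$, whose expectation is $n+\Omega(\sqrt n)$. This shows that Theorem~\ref{t:bayes} is tight. It also shows that every IC mechanism falls short of the benchmark by $\Omega(\sqrt n)$ on some profile, so Theorem~\ref{t:main} is tight.

For Corollary~\ref{c:pi}, let the value two have probability $\frac12+\eta$ or $\frac12-\eta$, where $\eta=1/(8\sqrt n)$. An IC mechanism offers each agent a random price that depends only on the other bids. A price of at most one loses at least $2\eta$ under the first distribution, and a price above one loses at least $2\eta$ under the second. By Pinsker's inequality, the two laws of the other bids are within total variation distance $\frac12$. The expected losses under the two distributions therefore sum to at least $n\eta=\sqrt n/8$. \qed

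\end{document}
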